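\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\p}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Sharp boundary Harnack inequalities with right hand side]{Sharp boundary Harnack inequalities\\ with right hand side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact range of Lipschitz constants $L$ for which the boundary Harnack inequality holds with a right hand side in $L^q$, $q>n$, both for non-divergence operators with measurable coefficients and for operators with continuous coefficients. The condition is $\beta<2-n/q$, where $\beta$ is the homogeneity of an extremal solution in the cone of slope $L$.

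For continuous coefficients we also find the optimal H\"older exponent of the quotient, in every dimension and in the whole range. It equals $2-n/q-\beta$, and it is attained for the Laplacian. The key step is an explicit estimate for quotients of harmonic functions, obtained by composing the gradient with Burkholder's function. Finally, for a fixed operator and domain we give a necessary and sufficient integral test, which covers divergence form operators with measurable coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
If two positive solutions of a uniformly elliptic equation vanish on a piece of a Lipschitz boundary, then their quotient is bounded and H\"older continuous. This is the boundary Harnack inequality. See \cite{CFMS81} for divergence form operators, \cite{FGMS88} for non-divergence form operators, \cite{DS20} for a unified proof, and \cite{Har26} for a recent axiomatic treatment.

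For equations with a right hand side, the opening of the domain matters. Allen and Shahgholian \cite{AS19} treated divergence form equations with a right hand side bounded by a power of the distance to the boundary. They showed that the admissible powers are governed by the homogeneity of the positive harmonic function in a cone, and that their condition is sharp. Allen, Kriventsov and Shahgholian \cite{AKS23} then reduced the bound $u\le Cv$ to a growth condition on the solutions, in a general framework. They verified this condition for fully nonlinear equations with bounded right hand side when the Lipschitz constant is small.

Ros-Oton and Torres-Latorre \cite[Theorem 1.1]{RT21} allowed right hand sides in $L^q$, $q>n$, for non-divergence operators with measurable coefficients and for divergence operators with continuous coefficients. They proved that $u/v\in C^{0,\alpha}$ for some small $\alpha$ if the Lipschitz constant $L$ is below some small $L_0$. Later, Torres-Latorre \cite{Tor24} showed that for the Laplacian any $\alpha<1-n/q$ is admissible, provided that $L$ is small depending on $\alpha$, with a corresponding result for non-divergence operators.

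Here we find the best value of $L_0$ for both classes of operators in \cite{RT21}. For continuous coefficients, we also find the \textbf{optimal H\"older exponent for each $L<L_0$}. To our knowledge the latter is new even for $\Delta u=f$ with $f$ bounded.

\subsection{Setting}
Let $n\geq 2$, and let $A(x)$ be a measurable symmetric matrix with $\lambda I\le A\le\Lambda I$, $\lambda>0$. We consider the operators
\begin{equation}\label{eq:ops}
\L u=\Tr(A(x)D^2u)\qquad\text{and}\qquad \L u=\Div(A(x)\nabla u),
\end{equation}
and we single out two classes:
\begin{itemize}
\item[(M)] $\L$ is in non-divergence form, and $A$ is only \textbf{measurable};
\item[(C)] $\L$ is in either form, and $A$ is \textbf{continuous}, with modulus $\sigma$.
\end{itemize}

A \emph{Lipschitz domain with constant $L$} is a set $\Omega=\{x_n>\Gamma(x')\}$, where $\Gamma(0)=0$ and $|\Gamma(x')-\Gamma(y')|\le L|x'-y'|$. We write $\Omega_r(\xi)=\Omega\cap B_r(\xi)$, $\Omega_r=\Omega_r(0)$ and $d(x)=\dist(x,\p\Omega)$. We study solutions of
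\begin{equation}\label{eq:pb}
\L u=f,\quad \L v=g\quad\text{in }\Omega_1,\qquad u=v=0\quad\text{on }\p\Omega\cap B_1 .
\end{equation}
They are continuous up to $\p\Omega\cap B_1$, and we extend them by zero to $B_1$.

Solutions are weak solutions in the divergence case, and $L^n$-viscosity solutions \cite{CCKS96} in the non-divergence case. For measurable coefficients the latter need not form a linear space, because of the nonuniqueness example in \cite{Nad97}. We therefore require, as is implicit in \cite{RT21}, that $\L(au+bv)=af+bg$ for all $a,b\in\R$. This is automatic for strong solutions and in class (C).

Let $\M^\pm$ be the Pucci operators with constants $\lambda,\Lambda$, and let $\CC_L=\{x_n>L|x'|\}$. By \cite{ASS12}, there is a unique $\beta_\M(L)>0$ for which the problem
\begin{equation}\label{eq:Phi}
\M^-(D^2\Phi)=0,\quad\Phi>0\quad\text{in }\CC_L,\qquad \Phi=0\quad\text{on }\p\CC_L
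\end{equation}
has a solution that is homogeneous of degree $\beta_\M(L)$. We write $\beta_\Delta(L)$ for the corresponding degree for the Laplacian. Given $q\in(n,\infty]$, we define
\begin{equation}\label{eq:beta}
\beta:=\begin{cases}\beta_\M(L)&\text{in class (M)},\\ \beta_\Delta\big(L\sqrt{\Lambda/\lambda}\big)&\text{in class (C)},\end{cases}
\qquad\qquad \alpha_*:=2-\frac nq-\beta .
\end{equation}
In both classes $\beta$ is strictly increasing in $L$, tends to $1$ as $L\to0$, and equals $2$ at $L=\sqrt{\lambda/((n-1)\Lambda)}$; see Section \ref{sect:nondeg}.

\subsection{Main results}
In the following, $\alpha_0=\alpha_0(n,\lambda,\Lambda)>0$ is the H\"older exponent for equations with measurable coefficients and no right hand side, given by Lemma \ref{lem:BH}.

\begin{thm}\label{thm:main}
Let $q\in(n,\infty]$ and $L>0$ be such that $\alpha_*>0$. Assume one of the following:
\begin{itemize}
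\item[(a)] $\L$ is in class \textup{(M)} and $0<\alpha<\min\{\alpha_*,\alpha_0\}$;
\item[(b)] $\L$ is in class \textup{(C)} and $0<\alpha<\alpha_*$;
\item[(c)] $\L$ is in class \textup{(C)}, $A$ is constant, and $\alpha=\alpha_*$.
\end{itemize}
Let $\Omega$ be a Lipschitz domain with constant $L$, and let $u$ and $v>0$ solve \eqref{eq:pb}, with
$$\|f\|_{L^q(\Omega_1)}\le1,\qquad\|g\|_{L^q(\Omega_1)}\le c_0,\qquad v(e_n/2)\ge1.$$
Suppose that $\|u\|_{L^p(\Omega_1)}\le1$ for some $p>0$, or that $u>0$ and $u(e_n/2)\le1$. Then
$$\left\|\frac uv\right\|_{C^{0,\alpha}(\overline\Omega\cap B_{1/2})}\le C .$$
In particular $|u|\le Cv$ in $B_{1/2}$. The positive constants $c_0$ and $C$ depend only on $n,q,L,\alpha,\lambda,\Lambda$, and on $p$ and $\sigma$ when these appear.
\end{thm}

\begin{obs}
The theorem is sharp in both classes, by Proposition \ref{prop:sharp}:
\begin{itemize}
\item If $\alpha_*\le0$, then $u/v$ may be unbounded, however small $c_0$ is.
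\item If $\alpha_*>0$, then the conclusion fails for every $\alpha>\alpha_*$.
\end{itemize}
For $q=\infty$, the admissible range is exactly $L<\sqrt{\lambda/((n-1)\Lambda)}$. For the Laplacian in the plane, the optimal exponent is $2-\frac2q-\frac{\pi}{\pi-2\arctan L}$. As $L\to0$ we recover \cite[Theorem 1.1]{RT21} and the exponents $\alpha<1-n/q$ of \cite{Tor24}.

In class (M), some restriction of the type $\alpha<\alpha_0$ is unavoidable, since for $n\ge3$ the interior H\"older exponent can be arbitrarily small \cite{Saf87}. We do not determine the best $\alpha_0$, so the exponent in (a) is shown to be optimal only when $\alpha_*\le\alpha_0$. We make no claim about $\alpha=\alpha_*$ for variable coefficients.
\end{obs}

No exponent like $\alpha_0$ appears in (b) and (c), and this is the main point. A perturbative argument cannot give more regularity than the homogeneous equation has. We therefore need quotients of harmonic functions to be better than $C^{0,2-\beta}$ for \emph{every} $L$ with $\beta<2$. This is the content of our second result.

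\begin{thm}\label{thm:harm}
Let $0<L<1/\sqrt{n-1}$. Define $m\in(0,1)$ by $L=m/\sqrt{1+(n-2)m}$, and let
$$\gamma(L):=1-\frac{m}{1+m}\,\beta_\Delta(L)\quad\text{if }n\ge3,\qquad\gamma(L):=\frac{\pi}{\pi+2\arctan L}\quad\text{if }n=2 .$$
Then
\begin{equation}\label{eq:gap}
\gamma(L)>2-\beta_\Delta(L).
\end{equation}
Moreover, let $\Omega$ be a Lipschitz domain with constant $L$, and let $u$ and $v>0$ be harmonic in $\Omega_1$ and vanish on $\p\Omega\cap B_1$, with $|u|\le1$ and $v(e_n/2)=1$. Then
$$\|u/v\|_{C^{0,\gamma(L)}(\overline\Omega\cap B_{1/2})}\le C(n,L).$$
\end{thm}

For $n=2$ this is a standard consequence of conformal mapping. For $n\ge3$ we use that the gradient of a harmonic function $w$ vanishing on $\p\Omega$ satisfies $|\nabla'w|\le L|\p_nw|$ on the boundary, where $\nabla'=(\p_1,\dots,\p_{n-1})$. We measure the failure of this inequality inside $\Omega$ by a subharmonic function of $\nabla w$. The function we use is the one introduced by Burkholder for martingales and differentially subordinate harmonic functions \cite{Bur89}. The gain in subharmonicity from $\Tr D^2w=0$ goes back to Stein and Weiss \cite{SW60}.

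Theorem \ref{thm:main} concerns the worst domain and operator in a class. Our last result decides the question for a given domain and operator, one boundary point at a time. We write $1/q+1/q'=1$.

\begin{thm}\label{thm:test}
Let $q\in(n,\infty]$, and let $\Omega$ be a Lipschitz domain with constant $L\le1$. Let $\L$ be in divergence form with measurable coefficients, or in non-divergence form with continuous coefficients. Let $h>0$ solve $\L h=0$ in $\Omega_1$, with $h=0$ on $\p\Omega\cap B_1$ and $h(e_n/2)=1$. The following are equivalent:
\begin{itemize}
\item[(i)] $\displaystyle \mathcal I:=\int_0^{1/2}\left(\frac{t^{2-n/q}}{h(te_n)}\right)^{q'}\frac{dt}{t}<\infty$.
\item[(ii)] There are $c_0,C_0>0$ such that $|u(te_n)|\le C_0v(te_n)$ for all $t\in(0,1/2]$, whenever $u$ and $v>0$ solve \eqref{eq:pb} with $|u|\le1$, $v(e_n/2)\ge1$, $\|f\|_{L^q(\Omega_1)}\le1$ and $\|g\|_{L^q(\Omega_1)}\le c_0$.
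\end{itemize}
The constants $c_0,C_0$ can be chosen depending only on $n,q,\lambda,\Lambda$ and an upper bound for $\mathcal I$. Conversely, $\mathcal I$ is bounded in terms of $n,q,\lambda,\Lambda$ and $C_0$.
\end{thm}

The assumption $L\le1$ is only a normalization, since a dilation in $x_n$ reduces to it and changes only $\lambda$ and $\Lambda$. For the Laplacian, Theorem \ref{thm:test} is closely related to the Green function estimates of \cite{Bog00}.

\subsection{Plan of the paper}
Section \ref{sect:prelim} collects the classical estimates that we need. In Section \ref{sect:hom} we study homogeneous equations and prove Theorem \ref{thm:harm}. Theorem \ref{thm:main} is proved in Section \ref{sect:main}, and Theorem \ref{thm:test} in Section \ref{sect:test}. The counterexamples are in Section \ref{sect:sharp}.

\section{Preliminaries}\label{sect:prelim}
The condition $\alpha_*>0$ forces $L<1$, so we assume $L\le1$ until Section \ref{sect:sharp}. Then $d\le x_n-\Gamma(x')\le\sqrt2\,d$ in $\Omega$.

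\subsection{Interior and boundary estimates}
Let $\L w=f$, with $\L$ as in \eqref{eq:ops}, and let $R<1$. We use the following facts; see \cite{GT,CC95,KS12,Sir10}. In the non-divergence case, the estimates with universal constants only require $\M^-(D^2w)\le|f|$ and $\M^+(D^2w)\ge-|f|$.
\begin{itemize}
\item[(E1)] If $w\ge0$ is a solution in $B_{2r}$, then $\sup_{B_r}w\le C(\inf_{B_r}w+r\|f\|_{L^n(B_{2r})})$.
\item[(E2)] If $w$ is a solution in $\Omega_1$ that vanishes on $\p\Omega\cap B_1$, then for all $p>0$ we have $\sup_{B_R}w^\pm\le C(\|w^\pm\|_{L^p(B_1)}+\|f\|_{L^n})$.
\item[(E3)] There is $\alpha_1=\alpha_1(n,\lambda,\Lambda)>0$ such that $\|w\|_{C^{0,\alpha_1}(B_R)}\le C(\|w\|_{L^\infty(B_1)}+\|f\|_{L^n})$, both for solutions in $B_1$ and for solutions as in (E2). In class (C), the interior estimate holds with every exponent below $1$.
\item[(E4)] If $w$ is a solution in $U\subset B_1$ and $w=0$ on $\p U$, then $|w|\le C\|f\|_{L^n(U)}$.
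\end{itemize}

\begin{lem}\label{lem:carleson}
Let $w\ge0$ solve $\L w=f$ in $\Omega_1$ and vanish on $\p\Omega\cap B_1$. For $R<1$ and $\delta>0$,
$$\sup_{\Omega_R}w\le C_R\big(w(e_n/2)+\|f\|_{L^n}\big),\qquad w(e_n/2)\le C_{R,\delta}\Big(\inf_{\Omega_R\cap\{d\ge\delta\}}w+\|f\|_{L^n}\Big).$$
\end{lem}

\begin{proof}
Let $R<R'<1$. Since $L\le1$, each $x\in\Omega_{R'}$ is joined to $e_n/2$ by a Harnack chain in $\Omega_1$ with at most $C\log(2/d(x))$ balls: move upwards, and then towards the $x_n$-axis. By (E1) we obtain the second inequality, and also $w\le Cd^{-N}(w(e_n/2)+\|f\|_{L^n})$ in $\Omega_{R'}$ for some $N$. A small power of $d^{-N}$ is integrable, so (E2) gives the first inequality.
\end{proof}

\begin{lem}\label{lem:chain}
Let $0<R<R'$ and $\alpha\in(0,1]$. If $|w(x)|+[w]_{C^{0,\alpha}(B_{d(x)/4}(x))}\le K$ for all $x\in\Omega_{R'}$, then $\|w\|_{C^{0,\alpha}(\overline\Omega\cap B_R)}\le CK$.
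\end{lem}

\begin{proof}
If $s=|x-y|$ is small, join $x$ to $y$ by the polygonal line through $x+2se_n$ and $y+2se_n$. The oscillations of $w$ on the balls covering this line are bounded by a geometric series with sum $CKs^\alpha$.
\end{proof}

\subsection{Homogeneous pairs}
We call $(u,v)$ a \emph{homogeneous pair} if $u$ and $v$ vanish continuously on $\p\Omega\cap B_1$ and one of the following holds in $\Omega_1$: both solve the same equation $\Div(A\nabla w)=0$, or every linear combination $w$ of them satisfies $\M^-(D^2w)\le0\le\M^+(D^2w)$. The proof of the boundary Harnack inequality by De Silva and Savin \cite{DS20} applies to such pairs, and we recall it.

\begin{lem}\label{lem:BH}
There is $\alpha_0=\alpha_0(n,\lambda,\Lambda)\in(0,\alpha_1]$ with the following property. Let $(u,v)$ be a homogeneous pair with $|u|\le1$, $v>0$ and $v(e_n/2)=1$. Then $|u|\le C_Rv$ in $\Omega_R$ for each $R<1$, and there is $|a|\le C$ such that
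$$|u-av|\le C|x|^{\alpha_0}v\quad\text{in }\Omega_{1/2}.$$
\end{lem}

\begin{proof}
Let $N_r=\Omega_r\cap\{x_n-\Gamma(x')\ge\delta r\}$. Let $w$ be a linear combination of $u$ and $v$ with $w\ge1/\theta$ in $N_1$ and $w\ge-1$ in $\Omega_1$. If $x\in N_{1/2}$, then $x+\delta e_n/2\in N_1$. Hence (E1), applied to $w+1$, gives $w(x)\ge1$ if $\theta$ is small, independently of $\delta$. Also, $w^-$ vanishes outside a strip of width $\delta$, so (E2) gives $w^-\le C\delta\le\theta$ in $B_{1/2}$ if $\delta$ is small. Thus $w(x/2)/\theta$ satisfies the same assumptions as $w$. By induction, $w(te_n)>0$ for $t\in(0,1)$. We apply this to $w=Cv\pm u$ in small balls centered on $\p\Omega$, using Lemma \ref{lem:carleson} to choose $C$. This gives $|u|\le C_Rv$.

Next, suppose that $a_kv\le u\le b_kv$ in $\Omega_{2^{-k}}$. One of the functions $u-a_kv$ and $b_kv-u$ is at least $(b_k-a_k)v/2$ at $2^{-k-1}e_n$. By Lemma \ref{lem:carleson} and the first part, it is at least $c(b_k-a_k)v$ in $\Omega_{2^{-k-1}}$. So the oscillation of $u/v$ decays geometrically.
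\end{proof}

\begin{lem}\label{lem:comp}
Let $(u_j,v_j)$ solve \eqref{eq:pb} for operators $\L_j$ of one of the forms \eqref{eq:ops}, in Lipschitz domains $\Omega^j$ with constant $L$. Assume that $|u_j|\le1$, $v_j>0$, $v_j(e_n/2)=1$ and $\|f_j\|_{L^n}+\|g_j\|_{L^n}\to0$. Then a subsequence converges locally uniformly in $B_1$ to a homogeneous pair $(u,v)$, with $v>0$, in a Lipschitz domain with constant $L$.

If in addition $\|A_j-A_j(0)\|_{L^\infty}\to0$, then $u$ and $v$ solve $\Tr(A_0D^2w)=0$ for a constant matrix $\lambda I\le A_0\le\Lambda I$.
\end{lem}

\begin{proof}
Convergence follows from Lemma \ref{lem:carleson}, (E3) and the Arzel\`a--Ascoli theorem. In the non-divergence case, the equations pass to the limit by the stability of $L^n$-viscosity solutions \cite[Theorem 3.8]{CCKS96}. In the divergence case, a subsequence of $A_j$ $G$-converges to a symmetric matrix with the same bounds, and local solutions converge to local solutions \cite[Chapter 5]{JKO94}. If the $A_j$ converge uniformly, this matrix is their limit. Finally, $v>0$ by (E1).
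\end{proof}

\section{Proof of Theorem \ref{thm:harm}}\label{sect:hom}

\subsection{Nondegeneracy}\label{sect:nondeg}
The homogeneous solution $\Phi$ of \eqref{eq:Phi} is $C^2$ in $\CC_L$ by the Evans--Krylov theorem. The exterior ball barrier and interior gradient estimates give, for any $L>0$,
\begin{equation}\label{eq:gradPhi}
|\nabla\Phi|\le C|x|^{\beta_\M(L)-1}\quad\text{in }\CC_L .
\end{equation}

\begin{lem}\label{lem:nondeg}
Let $v>0$ satisfy $\M^-(D^2v)\le0\le\M^+(D^2v)$ in $\Omega_1$, with $v(e_n/2)=1$, and let $R<1$. Then $v\ge c\,d^{\beta_\M(L)}$ in $\Omega_R$. If $v$ is harmonic, then $v\ge c\,d^{\beta_\Delta(L)}$ in $\Omega_R$.
\end{lem}

\begin{proof}
We have $\CC_L\subset\Omega$. By (E1), the Hopf barrier and \eqref{eq:gradPhi}, $v\ge c\dist(\cdot,\p\CC_L)\ge c'\Phi$ on $\CC_L\cap\p B_{1/2}$. By comparison, $v(te_n)\ge ct^{\beta_\M(L)}$ for $t\le1/2$. Now repeat the argument in small balls centered at the other boundary points. The harmonic case corresponds to $\lambda=\Lambda$.
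\end{proof}

The same comparison shows that $\beta_\M(L)\le\beta_\M(L')$ if $0\le L<L'$. If equality held, a multiple of the solution in $\CC_{L'}$ would touch the solution in $\CC_L$ from below inside $\CC_{L'}$, against the strong maximum principle. So $\beta_\M$ is strictly increasing, with $\beta_\M(0)=1$. The barrier in \cite[Lemma 3.1]{RT21} shows that $\beta_\M(L)\to1$ as $L\to0$. Lastly, $x_n^2-L^2|x'|^2$ solves \eqref{eq:Phi} when $(n-1)\Lambda L^2=\lambda$. Taking $\lambda=\Lambda$ gives the same facts for $\beta_\Delta$.

\subsection{A subharmonic function of the gradient}
For $m\in(0,1]$ and $b>0$, let
$$P_b(s,t)=(s-bmt)S^m,\qquad S=s+bt .$$
Since $P_b=S^{1+m}-(1+m)btS^m$, we find, wherever $S>0$,
\begin{equation}\label{eq:P}
\begin{gathered}
\p_sP_b=(1+m)S^{m-1}\big(s+(1-m)bt\big),\qquad\p_tP_b=-m(1+m)b^2tS^{m-1},\\
D^2P_b=m(1+m)S^{m-2}\left[S\begin{pmatrix}1&0\\0&-b^2\end{pmatrix}+(1-m)bt\begin{pmatrix}1&b\\b&b^2\end{pmatrix}\right].
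\end{gathered}
\end{equation}
With $m$ as in Theorem \ref{thm:harm}, fix $b=(1+(n-2)m)^{-1/2}$, so that $L=bm$. For $\zeta\in\R^n$, define
$$\phi(\zeta):=P_b(|\zeta'|,|\zeta_n|)=\big(|\zeta'|-L|\zeta_n|\big)\big(|\zeta'|+b|\zeta_n|\big)^m .$$

\begin{lem}\label{lem:sub}
If $w$ is harmonic, then $\phi(\nabla w)^+$ and $|\nabla'w|^2-\frac1{n-1}(\p_nw)^2$ are subharmonic.
\end{lem}

\begin{proof}
We first claim that every symmetric trace-free matrix $H$ satisfies
\begin{equation}\label{eq:SW}
mb^2|He_n|^2\le m|He_1|^2+\sum_{i=2}^{n-1}|He_i|^2 .
\end{equation}
Indeed, $1/m+n-2=1/(mb^2)$, so the Cauchy--Schwarz inequality gives
$$mb^2H_{nn}^2=mb^2\Big(\sum_{i<n}H_{ii}\Big)^2\le mH_{11}^2+\sum_{i=2}^{n-1}H_{ii}^2 .$$
The entries $H_{in}$ with $i<n$ appear on both sides of \eqref{eq:SW}, and $mb^2\le m\le1$. This proves the claim. Its case $m=1$, $b^2=1/(n-1)$, with $H=D^2w$, gives the second assertion.

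For the first one, it suffices to consider points where $\phi(\nabla w)>0$. There $\zeta=\nabla w$ has $\zeta'\ne0$. By \eqref{eq:P}, $\p_tP_b$ and $\p_{st}P_b$ vanish at $t=0$, so $\phi$ is $C^2$ near $\zeta$. Rotate the first $n-1$ coordinates so that $\zeta'$ is a positive multiple of $e_1$. The eigenvalue of $D^2\phi$ in the directions $e_2,\dots,e_{n-1}$ is $\p_sP_b/s\ge(1+m)S^{m-1}$. The second matrix in \eqref{eq:P} is nonnegative. Therefore
$$D^2\phi(\zeta)\ge(1+m)S^{m-1}\operatorname{diag}(m,1,\dots,1,-mb^2).$$
Since $\nabla w$ is harmonic, \eqref{eq:SW} gives $\Delta\big(\phi(\nabla w)\big)=\Tr\big(D^2\phi(\zeta)\,(D^2w)^2\big)\ge0$.
\end{proof}

The function $\phi$ has degree $1+m$. A second use of $P$ shows that this is below the homogeneity of the cone.

\begin{lem}\label{lem:cone}
If $n\ge3$ and $0<m<1$, then $\beta_\Delta(L)>1+m$.
\end{lem}

\begin{proof}
Let $\tau=(1+(n-2)m+m^2)^{-1/2}$, so that $\CC_L=\{x_n>m\tau|x|\}$. The function $\Psi(x)=P_\tau(x_n,|x|)$ is homogeneous of degree $1+m$, is positive in $\CC_L$, and vanishes on $\p\CC_L$. On the unit sphere $S=x_n+\tau$, and \eqref{eq:P} gives
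\begin{align*}
\Delta\Psi&=\p_{ss}P_\tau+2x_n\p_{st}P_\tau+\p_{tt}P_\tau+(n-1)\p_tP_\tau\\
&=m(1+m)S^{m-2}\big[(1-n\tau^2)S+(1-m)\tau(1+2\tau S-\tau^2)\big]\\
&=-m(1-m^2)\tau^2S^{m-2}\big[(m+n-3)S-\tau m(m+n-2)\big].
\end{align*}
In $\CC_L$ we have $S>(1+m)\tau$, so the last bracket is strictly larger than $\tau(n-3)\ge0$. Hence
$$-\Delta_{\mathbb S^{n-1}}\Psi>(1+m)(m+n-1)\Psi\quad\text{in }\CC_L\cap\mathbb S^{n-1}.$$
The first Dirichlet eigenvalue of this cap is $\beta_\Delta(\beta_\Delta+n-2)$. Integrating against the first eigenfunction, we get $\beta_\Delta>1+m$.
\end{proof}

\begin{lem}\label{lem:phi}
Let $v$ be as in Theorem \ref{thm:harm}. Let $w$ be harmonic in $\Omega_1$ and vanish on $\p\Omega\cap B_1$, with $|w|\le1$ in $\Omega_{9/10}$. Then $\phi(\nabla w)\le Cv$ in $\Omega_{1/2}$, with $C=C(n,L)$.
\end{lem}

\begin{proof}
Assume first that $\Gamma$ is smooth. We will only use the equations in $\Omega_{7/8}$. On $\p\Omega$, the vector $\nabla w$ is parallel to $(-\nabla\Gamma,1)$, so $U=\phi(\nabla w)^+$ vanishes continuously there. By Lemma \ref{lem:sub}, the extension of $U$ by zero is subharmonic in $B_{7/8}$. Since $1+m\le2$, we have $U\le C(1+|\nabla w|^2)$. The Caccioppoli and mean value inequalities then give $U\le C$ in $\overline{B_{3/4}}$. Let $\tilde U$ be harmonic in $\Omega_{3/4}$ with boundary values $U$. Then $U\le\tilde U\le Cv$ in $\Omega_{1/2}$, by Lemma \ref{lem:BH}.

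In general, take smooth $L$-Lipschitz functions $\Gamma_j$ with $\Gamma_j(0)=0$ and $\varepsilon_j:=\|\Gamma_j-\Gamma\|_{L^\infty}\to0$, and let $\Omega^j$ be their epigraphs. Let $w_j$ and $v_j$ be harmonic in $\Omega^j\cap B_{7/8}$, with boundary values $w(\cdot-\varepsilon_je_n)$ and $v(\cdot-\varepsilon_je_n)$. These values vanish on $\p\Omega^j$. The domains satisfy a uniform exterior cone condition, so $w_j$ and $v_j$ are equicontinuous. By uniqueness, they converge uniformly to $w$ and $v$. The inequality $\phi(\nabla w_j)\le Cv_j$ passes to the limit.
\end{proof}

\subsection{Regularity of the quotient}
We need one more classical fact, due to Caffarelli \cite[Lemmas 4 and 5]{Caf87}; see also \cite[Chapter 11]{CS05}. There is $\delta=\delta(n,L)\in(0,1/4)$ such that every positive harmonic function $v$ in $\Omega_1$ that vanishes on $\p\Omega\cap B_1$ satisfies
\begin{equation}\label{eq:caff}
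C^{-1}\frac vd\le\p_nv\le C\frac vd\quad\text{in }\Omega_\delta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:harm}]
Write $\gamma=\gamma(L)$. If $n\ge3$, then $\gamma-(2-\beta_\Delta)=\beta_\Delta/(1+m)-1$, which is positive by Lemma \ref{lem:cone}. If $n=2$ and $\theta=\arctan L$, then $\gamma+\beta_\Delta=\frac{\pi}{\pi+2\theta}+\frac\pi{\pi-2\theta}>2$. This proves \eqref{eq:gap}, and in particular $\gamma>0$.

It now suffices to find a constant $|a|\le C$ such that
\begin{equation}\label{eq:exp}
|u-av|\le C|x|^\gamma v\quad\text{near the origin},
\end{equation}
in a neighborhood depending only on $n$ and $L$. Indeed, the same then holds at every boundary point in $B_{3/4}$. Interior gradient estimates for $u-av$ and $v$ give $|\nabla(u/v)|\le Cd^{\gamma-1}$ in $\Omega_{3/5}$, and Lemma \ref{lem:chain} concludes the proof.

\emph{Case 1: $n\ge3$.} Let $Q=\p_nu/\p_nv$ in $\Omega_\delta$. Since $|u|\le Cv$, interior estimates and \eqref{eq:caff} give $|Q|\le C$. Fix $x_0\in\Omega_\delta$, and set
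$$w=u-Q(x_0)v,\qquad B=B_{d(x_0)/2}(x_0),\qquad\eta=v(x_0)^{1/(1+m)} .$$
By Lemma \ref{lem:carleson}, Lemma \ref{lem:phi} and (E1), we have $\phi(\nabla w)\le C\eta^{1+m}$ in $B$. Fix $L_1\in(L,1/\sqrt{n-1})$. If $|\zeta'|\ge L_1|\zeta_n|$, then $\phi(\zeta)\ge(1-L/L_1)|\zeta'|^{1+m}$. Consequently,
$$|\nabla'w|^2\le L_1^2(\p_nw)^2+C\eta^2\quad\text{in }B .$$
By the choice of $w$, we have $\p_nw(x_0)=0$. The second subharmonic function in Lemma \ref{lem:sub} is therefore nonnegative at $x_0$, and so
$$0\le\fint_B\Big(|\nabla'w|^2-\frac{(\p_nw)^2}{n-1}\Big)\le-\Big(\frac1{n-1}-L_1^2\Big)\fint_B(\p_nw)^2+C\eta^2 .$$
Hence $\fint_B(\p_nw)^2\le C\eta^2$. Since $\p_nw$ is harmonic, $|\nabla\p_nw(x_0)|\le C\eta/d(x_0)$. Now $\p_nw=(Q-Q(x_0))\p_nv$, so \eqref{eq:caff} and Lemma \ref{lem:nondeg} give
$$|\nabla Q(x_0)|=\frac{|\nabla\p_nw(x_0)|}{\p_nv(x_0)}\le Cv(x_0)^{-m/(1+m)}\le Cd(x_0)^{\gamma-1}.$$
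By Lemma \ref{lem:chain}, $Q$ is $C^{0,\gamma}$ in $\overline\Omega\cap B_{\delta/2}$. Let $a=Q(0)$. Since $\p_nv>0$, for $x\in\Omega_{\delta/4}$ we obtain
$$|u(x)-av(x)|=\left|\int_{\Gamma(x')}^{x_n}\big((Q-a)\,\p_nv\big)(x',t)\,dt\right|\le C|x|^\gamma v(x).$$

\emph{Case 2: $n=2$.} Let $Z$ map the Jordan domain $\Omega_{7/8}$ conformally onto the unit disc, with $Z(e_2/2)=0$. The Green function $G=-\log|Z|$ is bounded by a universal constant in $\Omega_{1/4}$. Near each boundary point, $\Omega$ lies in a wedge of angle $\pi+2\theta$ with vertex at that point. By comparison, $G\le Cd^\gamma$ in $\Omega_{1/8}$. Thus $|Z'|\le|\nabla G|\le Cd^{\gamma-1}$ there, and $|Z(x)-Z(0)|\le C|x|^\gamma$.

The origin splits $\p\Omega\cap B_{7/8}$ into two arcs, each with harmonic measure at least $c$ from $e_2/2$. So the bounded harmonic functions $u\circ Z^{-1}$ and $v\circ Z^{-1}$ vanish on an arc of length $c$ centered at $Z(0)$, and they extend across it by reflection. By the Harnack inequality in the disc, $v\circ Z^{-1}(z)\ge(1-|z|)/2$. Their quotient is therefore Lipschitz near $Z(0)$ with a controlled norm, and \eqref{eq:exp} follows.
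\end{proof}

\begin{cor}\label{cor:const}
Let $A_0$ be a constant matrix with $\lambda I\le A_0\le\Lambda I$. Let $L'=L\sqrt{\Lambda/\lambda}$, and assume that $\beta=\beta_\Delta(L')<2$. Let $u$ and $v>0$ solve $\Tr(A_0D^2w)=0$ in $\Omega_1$ and vanish on $\p\Omega\cap B_1$, with $|u|\le1$ and $v(e_n/2)=1$. Then, for some $|a|\le C$ and every $R<1$,
$$|u-av|\le C|x|^{\gamma(L')}v\quad\text{in }\Omega_{1/2},\qquad v\ge c_Rd^\beta\quad\text{in }\Omega_R .$$
\end{cor}

\begin{proof}
The map $T=A_0^{-1/2}$ turns $u$ and $v$ into harmonic functions. We claim that, after a rotation, $T\Omega$ is a Lipschitz domain with constant $L'$. Since $\Omega+\CC_L\subset\Omega$, it is enough to show that $T\CC_L$ contains a rotated copy of $\CC_{L'}$.

Let $J=\operatorname{diag}(-L^2,\dots,-L^2,1)$. Then $T\CC_L$ is a component of $\{y\cdot Ny>0\}$, where $N=A_0^{1/2}JA_0^{1/2}$. By the min-max principle, $N$ has one eigenvalue larger than or equal to $\lambda$, and the others lie in $[-\Lambda L^2,0)$. In an eigenbasis, $\{y\cdot Ny>0\}$ thus contains $\{\lambda y_n^2>\Lambda L^2|y'|^2\}$. This proves the claim.

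Now apply Theorem \ref{thm:harm} and Lemma \ref{lem:nondeg} in small balls centered on $\p(T\Omega)$. Away from these balls, use Lemmas \ref{lem:carleson} and \ref{lem:BH}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}
We expand $u$ in terms of $v$ at each boundary point, using compactness as in \cite{AS19,Tor24}. We keep the contribution of each scale separate, since Section \ref{sect:test} requires this. Let
$$\gamma_0:=\alpha_0\quad\text{in class (M)},\qquad\gamma_0:=\gamma\big(L\sqrt{\Lambda/\lambda}\big)\quad\text{in class (C)}.$$

\subsection{One step of the iteration}

\begin{lem}\label{lem:step}
Assume $\beta<2$, and let $0<\mu<\gamma_0$ and $\kappa>\beta$. There are $\rho,\varepsilon\in(0,1/4)$ and $C>0$ with the following property. Let $u$ and $v>0$ solve \eqref{eq:pb}, with $|u|\le1$, $v(e_n/2)=1$ and $\|f\|_{L^n},\|g\|_{L^n}\le\varepsilon$. In class \textup{(C)}, assume also that $\|A-A(0)\|_{L^\infty(B_1)}\le\varepsilon$. Then, for some $|a|\le C$,
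\begin{gather}
|u-av|\le\rho^\mu v(\rho e_n/2)\quad\text{in }\Omega_\rho,\label{eq:s1}\\
C^{-1}\le v\le C\quad\text{in }\Omega_{1/2}\cap\{d\ge\rho/12\},\label{eq:s2}\\
v(\rho e_n/2)\ge\rho^\kappa .\label{eq:s3}
\end{gather}
If $\mu=\alpha_0/2$, then \eqref{eq:s1} and \eqref{eq:s2} hold for every operator \eqref{eq:ops} and every $L\le1$, with no assumption on $\beta$ or on $A-A(0)$, and with constants depending only on $n,\lambda,\Lambda$.
\end{lem}

\begin{proof}
Consider any limit pair given by Lemma \ref{lem:comp}. We apply Lemmas \ref{lem:BH} and \ref{lem:nondeg} in class (M), and Corollary \ref{cor:const} in class (C). Together with Lemma \ref{lem:carleson} at scale $2\rho$, they give
$$|u-av|\le C\rho^{\gamma_0}v(\rho e_n/2)\quad\text{in }B_\rho,\qquad v(\rho e_n/2)\ge c\rho^\beta,$$
where $|a|\le C$ and the constants do not depend on $\rho$. Fix $\rho$ such that $C\rho^{\gamma_0}\le\rho^\mu/2$ and $c\rho^\beta\ge2\rho^\kappa$.

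If \eqref{eq:s1} or \eqref{eq:s3} failed along a sequence $\varepsilon_j\to0$, the uniform convergence in Lemma \ref{lem:comp} would contradict these bounds. For small $\varepsilon$, \eqref{eq:s2} follows from Lemma \ref{lem:carleson}. The last assertion is proved in the same way, using only Lemma \ref{lem:BH} for the limit pair.
\end{proof}

\subsection{Expansion at a boundary point}
Fix $\xi\in\p\Omega\cap B_{3/4}$ and $r_0\le1/8$. In class (C), take $r_0$ so small that $\sigma(r_0)\le\varepsilon$. Define
\begin{gather*}
r_k=r_0\rho^k,\qquad V_k=v(\xi+r_ke_n/2),\\
F_k=\frac{r_k\|f\|_{L^n(\Omega_{r_k}(\xi))}}{V_k},\qquad G_k=\frac{r_k\|g\|_{L^n(\Omega_{r_k}(\xi))}}{V_k}.
\end{gather*}
Note that $G_k$ is the $L^n$ norm of the right hand side of the equation for $v(\xi+r_kx)/V_k$.

\begin{lem}\label{lem:iter}
In either situation of Lemma \ref{lem:step}, there is $\varepsilon_1\in(0,\varepsilon]$ such that the following holds whenever $\sum_kG_k\le\varepsilon_1$. There are numbers $a_k$ and $E_k$, with $a_0=0$ and $E_0=V_0^{-1}\sup_{\Omega_{r_0}(\xi)}|u|+F_0/\varepsilon$, such that
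\begin{gather}
|u-a_kv|\le E_kV_k\quad\text{in }\Omega_{r_k}(\xi),\label{eq:i1}\\
E_{k+1}=\rho^\mu E_k+\varepsilon^{-1}\big(F_{k+1}+|a_{k+1}|G_{k+1}\big).\label{eq:i2}
\end{gather}
Moreover,
\begin{equation}\label{eq:i3}
\sup_k|a_k|+\sup_{0<t\le r_0/4}\frac{|u|}{v}(\xi+te_n)\le C\Big(E_0+\sum_kF_k\Big).
\end{equation}
\end{lem}

\begin{proof}
Suppose that \eqref{eq:i1} holds at step $k$. We may assume $E_k>0$, since otherwise we take $a_{k+1}=a_k$. Consider the pair
$$\frac{(u-a_kv)(\xi+r_kx)}{E_kV_k},\qquad\frac{v(\xi+r_kx)}{V_k}.$$
The right hand sides have $L^n$ norms at most $(F_k+|a_k|G_k)/E_k\le\varepsilon$ and $G_k\le\varepsilon$, so Lemma \ref{lem:step} applies. Set $a_{k+1}=a_k+aE_k$. Then \eqref{eq:s1} reads $|u-a_{k+1}v|\le\rho^\mu E_kV_{k+1}$ in $\Omega_{r_{k+1}}(\xi)$, which gives \eqref{eq:i1} at step $k+1$.

Since $|a_{k+1}-a_k|\le CE_k$, summing \eqref{eq:i2} yields
$$\sum_{k\le N}E_k\le C\Big(E_0+\sum_kF_k\Big)+C\varepsilon_1\sum_{k\le N}E_k .$$
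If $\varepsilon_1$ is small we absorb the last term, and this bounds $\sum_kE_k$ and $\sup_k|a_k|$. Finally, if $r_{k+1}<4t\le r_k$, then \eqref{eq:s2} and \eqref{eq:i1} give $|u/v|\le|a_k|+CE_k$ at $\xi+te_n$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $v(e_n/2)=1$. By (E2) and Lemma \ref{lem:carleson}, $|u|+v\le C$ in $\Omega_{9/10}$. In case (a), choose $\mu\in(\alpha,\alpha_0)$. In cases (b) and (c), \eqref{eq:gap} gives $\alpha_*\le2-\beta<\gamma_0$, and we choose $\mu\in(\alpha_*,\gamma_0)$. In all cases $\alpha<\mu<\gamma_0$.

\emph{Step 1.} We show that, if $c_0$ is small, then for every $\xi\in\p\Omega\cap B_{3/4}$,
\begin{equation}\label{eq:low}
r_k^{2-n/q}\le C\rho^{k\alpha}V_k\quad\text{for all }k\ge0 .
\end{equation}
By H\"older's inequality, $F_k\le Cr_k^{2-n/q}/V_k$ and $G_k\le Cc_0r_k^{2-n/q}/V_k$. By Lemma \ref{lem:carleson}, $V_0\ge c$.

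In cases (a) and (b), take $\kappa=2-n/q-\alpha>\beta$ in Lemma \ref{lem:step}. If $V_k\ge\rho^{k\kappa}V_0$, then $G_k\le Cc_0\rho^{k\alpha}\le\varepsilon$. Hence \eqref{eq:s3}, applied with $u=0$, gives $V_{k+1}\ge\rho^\kappa V_k$. By induction we obtain \eqref{eq:low}. Decreasing $c_0$, we also get $\sum_kG_k\le\varepsilon_1$.

In case (c), we first run this argument with $\alpha_*/2$ in place of $\alpha$. Let $h$ be a positive solution of $\L h=0$ in $\Omega_1$ that vanishes on $\p\Omega\cap B_1$, with $h(e_n/2)=1$. Applying \eqref{eq:i3} to the pair $(h,v)$, and then Corollary \ref{cor:const}, we find
$$v(\xi+te_n)\ge c\,h(\xi+te_n)\ge ct^\beta\quad\text{for }0<t\le r_0/4 .$$
Thus $V_k\ge cr_k^\beta$, which is \eqref{eq:low} with $\alpha=\alpha_*$.

\emph{Step 2.} By \eqref{eq:low}, $F_k+G_k\le C\rho^{k\alpha}$. Then \eqref{eq:i3} gives $|a_k|\le C$. Since $\mu>\alpha$, the recursion \eqref{eq:i2} gives
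\begin{equation}\label{eq:E}
E_k\le C\rho^{k\alpha}.
\end{equation}

\emph{Step 3.} We verify the hypothesis of Lemma \ref{lem:chain} for $u/v$ in $\Omega_{3/5}$. Let $x\in\Omega_{3/5}$, $t=x_n-\Gamma(x')$ and $B=B_{d(x)/4}(x)$. Note that the interior estimate (E3) holds with exponent $\alpha$, because $\alpha<\alpha_1$ in case (a) and $\alpha<1$ in the other cases. If $t>r_0/4$, then $v\ge c$ in $B$ for small $c_0$, and (E3) is all we need.

If $t\le r_0/4$, let $\xi=(x',\Gamma(x'))\in B_{3/4}$, and choose $k$ with $r_{k+1}<4t\le r_k$. By \eqref{eq:s2}, $v$ is comparable to $V_k$ in $B_{d(x)/2}(x)$. Let $w=u-a_kv$. Since $F_k+|a_k|G_k\le\varepsilon E_k$ and $G_k\le\varepsilon$, \eqref{eq:i1} and (E3) give
$$\|w\|_{L^\infty(B)}+t^\alpha[w]_{C^{0,\alpha}(B)}\le CE_kV_k,\qquad t^\alpha[v]_{C^{0,\alpha}(B)}\le CV_k .$$
As $u/v=a_k+w/v$, we conclude from \eqref{eq:E} that
$$|u(x)/v(x)|\le C,\qquad[u/v]_{C^{0,\alpha}(B)}\le CE_kt^{-\alpha}\le C .$$
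Lemma \ref{lem:chain} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:test}}\label{sect:test}
For the operators in Theorem \ref{thm:test}, the Dirichlet problem in $\Omega_r$ is uniquely solvable for continuous boundary data and $f\in L^n$; see \cite[Theorems 8.30 and 9.30]{GT}. The constants below do not depend on the modulus of continuity of $A$.

\begin{proof}[Proof of Theorem \ref{thm:test}]
\emph{(i) implies (ii).} Let $\L w=f$ in $\Omega_{3/4}$, with $w=0$ on $\p\Omega\cap B_{3/4}$. We claim that
\begin{equation}\label{eq:pot}
|w(te_n)|\le C\big(\|w\|_{L^\infty(\Omega_{3/4})}+\mathcal I^{1/q'}\|f\|_{L^q}\big)h(te_n)\quad\text{for }0<t\le1/2 .
\end{equation}
For $t\ge1/32$ this is clear, since $h(te_n)\ge c$. For smaller $t$, apply Lemma \ref{lem:iter} to the pair $(w,h)$, with $\xi=0$, $r_0=1/8$ and $\mu=\alpha_0/2$. Here $G_k=0$, so we only need to estimate $\sum_kF_k$.

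Let $b_j$ be the $L^q$ norm of $f$ in $\Omega_{r_j}\setminus\Omega_{r_{j+1}}$. Then $\|f\|_{L^n(\Omega_{r_k})}\le C\sum_{j\ge k}r_j^{1-n/q}b_j$. Using $q>n$ and H\"older's inequality in $k$,
$$\sum_kF_k\le C\sum_{i\ge0}\rho^{i(1-n/q)}\sum_k\frac{r_k^{2-n/q}}{V_k}\,b_{k+i}\le C\bigg(\sum_k\Big(\frac{r_k^{2-n/q}}{V_k}\Big)^{q'}\bigg)^{1/q'}\|f\|_{L^q}.$$
By (E1), the last sum is at most $C\mathcal I$. This proves \eqref{eq:pot}, and in particular $|u|\le C(1+\mathcal I^{1/q'})h$ on the axis.

Next, write $v=v_0+w$ in $\Omega_{3/4}$, where $\L w=g$ and $w=0$ on $\p\Omega_{3/4}$. Then $\L v_0=0$, and $v_0\ge0$ by the maximum principle. By (E4), $|w|\le Cc_0$, so $v_0(e_n/2)\ge1/2$ if $c_0$ is small. Lemmas \ref{lem:carleson} and \ref{lem:BH} give $v_0\ge ch$ in $\Omega_{5/8}$. By \eqref{eq:pot},
$$v(te_n)\ge\big(c-C(1+\mathcal I^{1/q'})c_0\big)h(te_n)\ge\frac c2\,h(te_n)$$
if $c_0$ is small enough. This proves (ii).

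\emph{(ii) implies (i).} For $k\ge1$, let $t_k=2^{-k}$ and $B^k=B_{t_k/4}(t_ke_n)$. These balls are disjoint and contained in $\Omega_1$. Let $w_k\ge0$ solve $\L w_k=-\chi_{B^k}$ in $\Omega_1$, with $w_k=0$ on $\p\Omega_1$.

We have $w_k\ge\tilde w_k$ in $B^k$, where $\L\tilde w_k=-1$ in $B^k$ and $\tilde w_k=0$ on $\p B^k$. Moreover, $\tilde w_k\ge ct_k^2$ on a set of measure $ct_k^n$. In the non-divergence case this follows from a quadratic barrier. In the divergence case it follows from $\tilde w_k\le Ct_k^2$ and $\int\tilde w_k\ge ct_k^{n+2}$, the latter by the Dirichlet principle.

The weak Harnack inequality for supersolutions now gives $w_k(t_ke_n/4)\ge ct_k^2$. Since $\L w_k=0$ in $\Omega_{t_k/2}$, Lemmas \ref{lem:carleson} and \ref{lem:BH} yield
$$w_k\ge c\,\frac{t_k^2}{h(t_ke_n)}\,h\quad\text{in }\Omega_{t_k/4}.$$

Let $(b_k)_{k\le N}$ be nonnegative, with $\ell^q$ norm at most $1$. By (E4), for a small universal $c$, the function $u=c\sum_{k\le N}b_kt_k^{-n/q}w_k$ satisfies $|u|\le1$ and $\|\L u\|_{L^q}\le1$. Applying (ii) with $v=h$ and $t<t_N/4$, we obtain
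$$\sum_{k\le N}b_k\,\frac{t_k^{2-n/q}}{h(t_ke_n)}\le CC_0 .$$
By duality and (E1), $\mathcal I^{1/q'}\le CC_0$.
\end{proof}

\begin{obs}
The proof also gives an endpoint result in the Lorentz space $L^{q,1}$. Suppose that $n<q<\infty$ and $h(te_n)\ge ct^{2-n/q}$, and let $f^*$ be the decreasing rearrangement of $f$. Then $\|f\|_{L^n(\Omega_{r_k})}\le C\sum_{j\ge k}r_jf^*(|B_{r_{j+1}}|)$, and hence
$$\sum_kF_k\le C\sum_jr_j^{n/q}f^*(|B_{r_{j+1}}|)\le C\|f\|_{L^{q,1}} .$$
So (ii) holds with $L^{q,1}$ in place of $L^q$. By Corollary \ref{cor:const}, this applies at every boundary point when $A$ is constant and $L$ is exactly critical, that is, when $\alpha_*=0$.
\end{obs}

\section{Sharpness of the results}\label{sect:sharp}
For the Laplacian, the failure of the inequality in narrow cones was shown in \cite{AS19} for $q=\infty$, and in \cite[Proposition 6.1]{RT21} for $n=2$ and $\alpha_*<0$. One family of examples covers both classes, the critical case, and the H\"older exponent.

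\begin{prop}\label{prop:sharp}
Let $L>0$, $q\in(n,\infty]$, $c_0>0$ and $\Omega=\CC_L$. Each of the classes \textup{(M)} and \textup{(C)} contains an operator, with constant coefficients in class \textup{(C)}, for which the following holds.
\begin{itemize}
\item[(a)] If $\alpha_*\le0$, there are positive solutions of \eqref{eq:pb} with $u(e_n/2)=v(e_n/2)=1$, $f=0$ and $\|g\|_{L^q}\le c_0$, such that $u/v$ is unbounded near the origin.
\item[(b)] If $\alpha>\alpha_*>0$, there are positive solutions of \eqref{eq:pb} with $u(e_n/2)\le1=v(e_n/2)$, $\|f\|_{L^q}\le c_0$ and $g=0$, such that $u/v$ is not $C^{0,\alpha}$ at the origin.
\end{itemize}
\end{prop}

\begin{proof}
In class (M), let $\Phi$ be the homogeneous solution of \eqref{eq:Phi}. Let $A(x)$ be equal to $\Lambda$ on the negative eigenspaces of $D^2\Phi(x)$, and to $\lambda$ on their orthogonal complement. In class (C), let $A=\operatorname{diag}(\Lambda,\dots,\Lambda,\lambda)$ and $\Phi(x)=\Phi_\Delta(x'/\sqrt\Lambda,x_n/\sqrt\lambda)$, where $\Phi_\Delta$ is the positive homogeneous harmonic function in the cone of slope $L\sqrt{\Lambda/\lambda}$.

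In both cases $\Phi\in C^2(\CC_L)$ is positive, vanishes on $\p\CC_L$, is homogeneous of degree $\beta$, and solves $\L\Phi=0$. We normalize $\Phi(e_n/2)=1$.

For $s\in(0,1)$, let $\Phi_s=|2x|^s\Phi$. By the product rule and \eqref{eq:gradPhi}, $|\L\Phi_s|\le Cs|x|^{\beta+s-2}$. Hence, for $s>\alpha_*$,
$$\|\L\Phi_s\|_{L^q(\Omega_1)}\le Cs\,(s-\alpha_*)^{-1/q}.$$
If $\alpha_*\le0$, this is at most $Cs^{1-1/q}$. We take $u=\Phi$ and $v=\Phi_s$ with $s$ small, so that $u/v=|2x|^{-s}$. This proves (a).

For (b), choose $s\in(\alpha_*,\min\{\alpha,1\})$. We take $v=\Phi$ and $u=c\,\Phi_s$ with $c$ small, so that $u/v=c|2x|^s$.
\end{proof}

\begin{thebibliography}{CCKS96}

\bibitem[AKS23]{AKS23} M. Allen, D. Kriventsov, H. Shahgholian, \emph{The inhomogeneous boundary Harnack principle for fully nonlinear and $p$-Laplace equations}, Ann. Inst. H. Poincar\'e C \textbf{40} (2023); arXiv:2010.11854.

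\bibitem[AS19]{AS19} M. Allen, H. Shahgholian, \emph{A new boundary Harnack principle (equations with right hand side)}, Arch. Ration. Mech. Anal. \textbf{234} (2019), 1413--1444.

\bibitem[ASS12]{ASS12} S. Armstrong, B. Sirakov, C. Smart, \emph{Singular solutions of fully nonlinear elliptic equations and applications}, Arch. Ration. Mech. Anal. \textbf{205} (2012), 345--394.

\bibitem[Bog00]{Bog00} K. Bogdan, \emph{Sharp estimates for the Green function in Lipschitz domains}, J. Math. Anal. Appl. \textbf{243} (2000), 326--337.

\bibitem[Bur89]{Bur89} D. Burkholder, \emph{Differential subordination of harmonic functions and martingales}, Lecture Notes in Math. \textbf{1384}, Springer, 1989, 1--23.

\bibitem[Caf87]{Caf87} L. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I}, Rev. Mat. Iberoam. \textbf{3} (1987), 139--162.

\bibitem[CC95]{CC95} L. Caffarelli, X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, AMS, 1995.

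\bibitem[CCKS96]{CCKS96} L. Caffarelli, M. Crandall, M. Kocan, A. \'Swi\k{e}ch, \emph{On viscosity solutions of fully nonlinear equations with measurable ingredients}, Comm. Pure Appl. Math. \textbf{49} (1996), 365--397.

\bibitem[CFMS81]{CFMS81} L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. \textbf{30} (1981), 621--640.

\bibitem[CS05]{CS05} L. Caffarelli, S. Salsa, \emph{A Geometric Approach to Free Boundary Problems}, AMS, 2005.

\bibitem[DS20]{DS20} D. De Silva, O. Savin, \emph{A short proof of boundary Harnack principle}, J. Differential Equations \textbf{269} (2020), 2419--2429.

\bibitem[FGMS88]{FGMS88} E. Fabes, N. Garofalo, S. Mar\'in-Malave, S. Salsa, \emph{Fatou theorems for some nonlinear elliptic equations}, Rev. Mat. Iberoam. \textbf{4} (1988), 227--251.

\bibitem[GT01]{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

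\bibitem[Har26]{Har26} T. Hara, \emph{Boundary Harnack principle for abstract supersolutions on uniform domains}, arXiv:2611.01586.

\bibitem[JKO94]{JKO94} V. Jikov, S. Kozlov, O. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem[KS12]{KS12} S. Koike, A. \'Swi\k{e}ch, \emph{Local maximum principle for $L^p$-viscosity solutions of fully nonlinear elliptic PDEs with unbounded coefficients}, Commun. Pure Appl. Anal. \textbf{11} (2012), 1897--1910.

\bibitem[Nad97]{Nad97} N. Nadirashvili, \emph{Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators}, Ann. Scuola Norm. Sup. Pisa \textbf{24} (1997), 537--549.

\bibitem[RT21]{RT21} X. Ros-Oton, C. Torres-Latorre, \emph{New boundary Harnack inequalities with right hand side}, J. Differential Equations \textbf{288} (2021), 204--249; arXiv:2010.01064.

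\bibitem[Saf87]{Saf87} M. Safonov, \emph{Unimprovability of estimates of H\"older constants for solutions of linear elliptic equations with measurable coefficients}, Mat. Sb. \textbf{132} (1987), 275--288.

\bibitem[Sir10]{Sir10} B. Sirakov, \emph{Solvability of uniformly elliptic fully nonlinear PDE}, Arch. Ration. Mech. Anal. \textbf{195} (2010), 579--607.

\bibitem[SW60]{SW60} E. Stein, G. Weiss, \emph{On the theory of harmonic functions of several variables. I}, Acta Math. \textbf{103} (1960), 25--62.

\bibitem[Tor24]{Tor24} C. Torres-Latorre, \emph{Parabolic boundary Harnack inequalities with right-hand side}, Arch. Ration. Mech. Anal. \textbf{248} (2024); arXiv:2307.06487.

\end{thebibliography}

\end{document}
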